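# On finite simple groups acting on homology spheres of arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We show that a finite nonabelian simple group acting smoothly on a homology $n$-sphere is isomorphic to a subgroup of ${\rm SO}(n+o(n))$. Thus the least dimension of such an action is asymptotically the least dimension of a linear one. For all groups ${\rm PSL}(2,q)$, and for several other infinite families, the two dimensions are equal. For $n\le 8$, the simple groups acting on a homology $n$-sphere are exactly the simple subgroups of ${\rm SO}(n+1)$.*

## 1. Introduction

In this paper a simple group is finite and nonabelian, a homology sphere is a closed manifold with the integral homology of a sphere, and actions on it are smooth and faithful. For a simple group $G$, let $\mu(G)$ be the least value of $n+1$ such that $G$ acts on a homology $n$-sphere. Let $\rho(G)$ be the least dimension of a faithful real representation of $G$. Clearly $\mu(G)\le\rho(G)$.

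Mecchia and Zimmermann [MZ] proved that $\mathbb A_5$ and $\mathbb A_6$ are the only simple groups acting on a homology 4-sphere. They proposed lists for dimensions five and six, and asked for the minimal dimension of ${\rm PSL}(2,q)$. The comparison of $\mu$ with $\rho$ in general is one of the two leading problems of the survey [Z3].

Guazzi and Zimmermann [GZ] showed that only finitely many simple groups act in each dimension. The equality $\mu=\rho$ is known for ${\rm PSL}(2,q)$ with $q$ a prime or a power of two, and for certain alternating groups (see [Z1], [Z2]). In dimension five the group ${\rm PSU}(3,3)$ has remained undecided [Z4].

Our main result solves the problem asymptotically, for all simple groups.

**1.1 Theorem** *There is an absolute constant $C$ such that every simple group acting on a homology $n$-sphere is isomorphic to a subgroup of ${\rm SO}(N)$ with $N\le n+Cn^{28/29}$. In particular, $\mu(G)/\rho(G)\to1$ as $|G|\to\infty$.*

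For many groups the proof gives more. Part a) of the next theorem answers the question of [MZ] for all prime powers.

**1.2 Theorem** *a) For $G={\rm PSL}(2,q)$ one has $\mu(G)=\rho(G)$. The common value is $(q+1)/2$ if $q\equiv1\bmod 4$, and $q-1$ otherwise.*

*b) For $G={\rm Sz}(q)$ one has $\mu(G)=\rho(G)=(q-1)\sqrt{2q}$.*

*c) With finitely many exceptions, the symplectic and unitary groups satisfy $\rho(G)-2\le\mu(G)$. With finitely many exceptions, $\mu(G)=\rho(G)$ for ${\rm PSp}(2m,q)$ unless $q\equiv3\bmod4$ and $m$ is even, and for ${\rm PSU}(k,q)$ with $k$ odd and $q$ even.*

We also confirm the lists proposed in [MZ], and continue them up to dimension eight.

**1.3 Theorem** *For $n\le8$, a simple group acts on a homology $n$-sphere if and only if it is isomorphic to a subgroup of ${\rm SO}(n+1)$. The groups, listed by the least $n$ for which they act, are the following.*

| $n$ | groups |
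|---|---|
| 2 | $\mathbb A_5$ |
| 4 | $\mathbb A_6$ |
| 5 | $\mathbb A_7$, ${\rm PSL}(2,7)$, ${\rm PSU}(4,2)$ |
| 6 | $\mathbb A_8$, ${\rm PSL}(2,8)$, ${\rm PSL}(2,13)$, ${\rm PSU}(3,3)$, ${\rm PSp}(6,2)$ |
| 7 | $\mathbb A_9$ |
| 8 | $\mathbb A_{10}$, ${\rm PSL}(2,17)$ |

The proofs use the classification of the finite simple groups. The lower bounds come from counting orbits of characters of subgroups of unipotent radicals, a method due to Landazuri and Seitz [LS] and Seitz and Zalesskii [SZ] for linear representations. To transfer it to homology spheres we combine the Borel formula, used as in [MZ], with an orientation argument of the kind used for metacyclic groups in [Z1] and [Z2].

An asymptotically sharp comparison with real representations needs two further steps. One must detect the factor two caused by non-real and quaternionic characters. Also, for $G_2(3^f)$ the bound of [LS] is too small by a factor of order $q$, and a separate argument is required.

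We do not determine $\mu(G)$ exactly for every $G$, and we do not claim that the exponent $28/29$ is optimal. This leaves the following

**Problems** i) Find the true order of growth of $\rho(G)-\mu(G)$.

ii) Find the largest $n$ up to which Theorem 1.3 remains valid.

## 2. Preliminary results

We begin with the linear fractional groups.

**2.1 Proposition** *If ${\rm PSL}(2,q)$ acts on a homology $n$-sphere, $q\ge4$, then $n+1\ge(q+1)/2$ for $q\equiv1\bmod4$, and $n+1\ge q-1$ otherwise.*

The proof rests on lemmas which will be used throughout. Let $G$ act on a mod $p$ homology sphere $M$. For a $p$-subgroup $Q$, the fixed point set $M^Q$ is again a mod $p$ homology sphere, possibly empty. We put
$$d(Q)=1+\dim M^Q,$$
so that $d(Q)=0$ if $M^Q$ is empty. The function $d$ is constant on conjugacy classes. By the theorem of Dotzel and Hamrick [DH], every $p$-subgroup $P$ has a real representation $V$ with $\dim V^Q=d(Q)$ for all $Q\le P$.

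Let $A$ be an elementary abelian $p$-subgroup. For a subgroup $K$ of index $p$ in $A$ put $b(K)=d(K)-d(A)$; this number is even if $p$ is odd. The Borel formula [Bo, Theorem XIII.2.3] reads
$$d(1)-d(A)=\sum_K b(K).$$

By a *character* of $A$ we mean an element of ${\rm Hom}(A,\mathbb F_p)$. A character $\lambda\neq0$ *occurs* if $b(\ker\lambda)>0$. If $M$ is connected and the action is faithful, then for every subgroup $1\ne Z\le A$ some character which is nontrivial on $Z$ occurs.

**2.2 Lemma** *Let $p$ be odd, let $A$ act on a mod $p$ homology sphere $N$, and let $x$ be a diffeomorphism of $N$ normalizing $A$. For each $K$ choose a character $\lambda_K$ with kernel $K$. Then $x$ multiplies the polynomial*
$$\Pi=\prod_K\lambda_K^{\,b(K)/2}$$
*by $\pm1$. If $N^A$ is empty, this sign is the degree of $x$ on $N$.*

*Proof.* Let $CN$ be the cone on $N$. The mod $p$ Borel cohomology $H^*_A(CN,N)$ is free of rank one over $H^*(A)$. Its generator restricts to $\eta$ times the generator of $H^*_A(CN^A,N^A)$, where $\eta\in H^*(A)$ has degree $d(1)-d(A)$.

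By the localization theorem (see [tD, chapter III]), $\eta$ is nonzero modulo nilpotent elements. The restriction factors through $N^K$, so modulo nilpotent elements $\eta$ is divisible by $\lambda_K^{b(K)/2}$ for every $K$. Here characters are identified with their Bocksteins. Comparing degrees by the Borel formula, we see that $\eta$ is a nonzero scalar multiple of $\Pi$ modulo nilpotent elements.

Finally, $x$ multiplies the two generators by its degrees on $N$ and on $N^A$. These degrees are $\pm1$, and the second is $1$ if $N^A$ is empty. ∎

Suppose that $A$ is central in a $p$-subgroup $P$. A real representation of $P$ *lies over* $\lambda$ if all characters of $A$ in its complexification are nonzero multiples of $\lambda$.

**2.3 Lemma** *Let $H\le N_G(A)$, and let $\lambda$ occur. Let $e$ be a power of $p$ which divides the dimension of every real representation of $P$ lying over $\lambda$ (one may always take $P=A$ and $e=1$). Then the $H$-conjugates of $\ker\lambda$ contribute at least*
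$$e\cdot|\pm H\lambda|$$
*to the Borel formula, where $\pm H\lambda$ is the union of the $H$-orbits of $\lambda$ and $-\lambda$. In particular $d(1)\ge e\cdot|\pm H\lambda|$.*

*Proof.* Let $K=\ker\lambda$, and let $\Lambda$ be the group of all $a\in\mathbb F_p^*$ with $a\lambda\in\pm H\lambda$. Then $K$ has $|\pm H\lambda|/|\Lambda|$ conjugates under $H$, and $b$ takes the same value on all of them.

Suppose that $p$ is odd and that $x\in H$ sends $\lambda$ to $a\lambda$. Lemma 2.2, applied to $A/K$ acting on $M^K$, gives $a^{b(K)}=1$. Since $b(K)$ is even and $\Lambda$ is cyclic, $|\Lambda|$ divides $b(K)$. For $p=2$ this is trivially true.

The representation $V^K/V^A$ of $P$ lies over $\lambda$ and has dimension $b(K)$. So $e$ divides $b(K)$ as well. As $e$ and $|\Lambda|$ are coprime, $b(K)\ge e|\Lambda|$. ∎

**2.4 Lemma** *In Lemma 2.3 the following values of $e$ can be used.*

*a) $e=p^j$, if $P/A$ is elementary abelian and the alternating form $\lambda([x,y])$ on $P/A$ has rank $2j$ over $\mathbb F_p$.*

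*b) $e=2q$, if $P$ contains a Sylow 2-subgroup $S$ of ${\rm SU}(3,q)$, $q$ even, with $Z(S)\le A$ and $\lambda$ nontrivial on $Z(S)$.*

*c) $e=\sqrt{2q}$, under the same assumptions on a Sylow 2-subgroup $S$ of ${\rm Sz}(q)$.*

*Proof.* a) All irreducible complex characters of $P$ over $\lambda$ have degree $p^j$.

b) The irreducible character of $S$ over a nontrivial central character $\psi$ has degree $q$. Squaring induces the norm map from $S/Z(S)=\mathbb F_{q^2}$ to $Z(S)=\mathbb F_q$. Hence the Frobenius–Schur indicator is
$$q^{-1}\sum_{v\in\mathbb F_{q^2}}\psi(v^{q+1})=-1,$$
and the corresponding real representation has dimension $2q$.

c) The nonlinear irreducible characters of $S$ have degree $\sqrt{q/2}$ [Su]. Squaring induces a bijection $S/Z(S)\to Z(S)$, so the quadratic form $\lambda(x^2)$ takes both values equally often. It is therefore nonzero on the radical of its polar form.

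It follows that $S/(Z(S)\cap\ker\lambda)$ has a central element of order four whose square generates the image of $Z(S)$. So no irreducible character of $S$ over $\lambda$ is real. ∎

*Proof of Proposition 2.1.* Let $A\cong\mathbb F_q$ be a Sylow $p$-subgroup. Its normalizer $H$ acts on $A$ by multiplication by squares. Thus $|\pm H\lambda|$ equals $(q-1)/2$ if $q\equiv1\bmod4$, and $q-1$ otherwise. By Lemma 2.3 it remains to exclude $n+1=(q-1)/2=2k$ for $q\equiv1\bmod4$.

In that case $M^A$ is empty, only the kernels of the characters in one orbit contribute, and each contributes the minimum allowed by Lemma 2.3. Let $x\in H$ induce a generator of the group of squares, so that $x^k\lambda=-\lambda$. Then $\Pi$ is a scalar multiple of
$$\lambda\cdot x\lambda\cdots x^{k-1}\lambda,$$
and $x$ changes the sign of this product. By Lemma 2.2, $x$ reverses the orientation of $M$. This is impossible in a perfect group. ∎

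## 3. Proof of Theorems 1.1 and 1.2

For each family of groups of Lie type we give a lower bound $\ell$ for $\mu(G)$ and the dimension $u$ of a faithful real representation. The prime $p$ is always the defining characteristic.

**3.1 Proposition** *For all but finitely many of the following groups, $\ell\le\mu(G)\le\rho(G)\le u$.*

| $G$ | $\ell$ | $u$ |
|---|---|---|
| ${\rm PSL}(k,q)$, $k\ge3$, $a=\lfloor\frac{k-1}2\rfloor$ | $\frac{(q^a-1)(q^{k-a}-1)}{q-1}$ | $\frac{q^k-q}{q-1}$ |
| ${\rm PSp}(2m,q)$, $m\ge2$, $q\equiv1\ (4)$ | $\frac{q^m+1}2$ | $\ell$ |
| ${\rm PSp}(2m,q)$, $m\ge2$, $q\equiv3\ (4)$ | $q^m-1$ | $q^m+(-1)^m$ |
| ${\rm PSp}(2m,q)$, $m\ge2$, $q$ even | $\frac{(q^m-1)(q^m-q)}{2(q+1)}$ | $\ell$ |
| ${\rm PSU}(k,q)$, $k\ge4$ even | $\frac{q^k-1}{q+1}$ | $\ell+1$ |
| ${\rm PSU}(k,q)$, $k\ge3$ odd, $q$ odd | $\frac{q^k-q}{q+1}$ | $\ell+1$ |
| ${\rm PSU}(k,q)$, $k\ge3$ odd, $q$ even | $\frac{2(q^k-q)}{q+1}$ | $\ell$ |
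| ${\rm P}\Omega^+(2m,q)$, $m\ge4$ | $\frac{(q^m-1)(q^{m-1}-1)}{q^2-1}$ | $\frac{(q^m-1)(q^{m-1}+q)}{q^2-1}$ |
| $\Omega(2m+1,q)$, $m\ge3$, $q$ odd | $\frac{q(q^m-1)(q^{m-1}-1)}{q^2-1}$ | $\frac{q^{2m}-1}{q^2-1}$ |
| ${\rm P}\Omega^-(2m+2,q)$, $m\ge3$ | $\frac{q^2(q^m-1)(q^{m-1}-1)}{q^2-1}$ | $\frac{(q^{m+1}+1)(q^m-q)}{q^2-1}$ |

*Proof. Lower bounds.* The second line follows from Proposition 2.1, since ${\rm PSp}(2m,q)$ contains ${\rm PSL}(2,q^m)$.

In the other cases, consider the stabilizer of an $a$-dimensional subspace (linear groups), or of a maximal totally singular subspace, of dimension $m$ (the other groups). Let $R$ be its unipotent radical and $L$ a Levi complement. Let $A$ be the subgroup of $Z(R)$ consisting of the corner blocks of the corresponding matrices.

By means of the trace to $\mathbb F_p$, the characters of $A$ are identified $L$-equivariantly with the objects in the following table. Here the rank of a quadratic form is the codimension of its singular radical.

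| type | characters of $A$ | $D(j)$ |
|---|---|---|
| linear | $a\times(k-a)$ matrices, of rank $j$ | $j(k-j)$ |
| symplectic | quadratic forms on $\mathbb F_q^m$, of rank $j$ | $jm-j(j-1)/2$ |
| unitary | hermitian forms on $\mathbb F_{q^2}^m$, of rank $j$ | $j(2m-j)$ |
| orthogonal | alternating forms on $\mathbb F_q^m$, of rank $2j$ | $j(2m-2j-1)$ |

Each $L$-orbit contains at least half of an equivalence class of such objects. Choosing first the radical and then a nondegenerate form on the quotient, one finds that the size of an orbit lies between $cq^{D(j)}$ and $c'q^{D(j)}$, with absolute constants $c,c'>0$.

For the symplectic groups with $q$ even, we choose an occurring character $\lambda$ which is nontrivial on the alternating matrices in $A$. Its quadratic form has nonzero polar form, so its rank is at least $j_0=2$. In all other cases we take any occurring character and put $j_0=1$.

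In the range of possible values of $j$, the function $D$ is strictly increasing, and $D(j_0+1)-D(j_0)$ tends to infinity with the rank of $G$. Hence, apart from finitely many groups, $|\pm L\lambda|$ is smallest when $j=j_0$. The smallest values are as follows.

- *Linear groups.* The matrices of rank one form a single orbit, of size $\ell$.
- *Symplectic groups, $q\equiv3\bmod4$.* The forms of rank one fall into two orbits of size $(q^m-1)/2$, which are interchanged by $-1$.
- *Symplectic groups, $q$ even.* The forms of rank two fall into two orbits, of sizes $(q^m-1)(q^m-q)/(2(q\pm1))$.
- *Unitary groups.* The forms of rank one form a single orbit, of size $(q^{2m}-1)/(q+1)$.
- *Orthogonal groups.* The forms of rank two form a single orbit, of size $(q^m-1)(q^{m-1}-1)/(q^2-1)$.

It remains to choose $e$ in the cases where $R\ne A$.

For ${\rm PSU}(2m+1,q)$, the hermitian form $\lambda$ has a non-isotropic vector. This vector determines a Sylow $p$-subgroup $S\le R$ of a subgroup ${\rm SU}(3,q)$, with $\lambda$ nontrivial on $Z(S)$. Taking $P=AS$, Lemma 2.4 gives $e=q$ for $q$ odd, and $e=2q$ for $q$ even.

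For an orthogonal group in dimension $2m+s$, we have $R/A=\mathbb F_q^m\otimes\mathbb F_q^s$. The commutator form attached to $\lambda$ is the tensor product of $\lambda$ with a nondegenerate form on $\mathbb F_q^s$. So Lemma 2.4a allows $e=q^s$.

All the lower bounds now follow from Lemma 2.3.

*Upper bounds.* The degrees used below can be found in [TZ] and [Ca, 13.8]. We use three standard facts:

- constituents of the permutation character on the cosets of a Borel subgroup are realizable over $\mathbb R$ [BC];
- real-valued irreducible characters of odd degree are realizable over $\mathbb R$;
- a complex representation gives a real one of twice the dimension.

The first fact covers the linear groups, the unitary groups with $k$ even, and the orthogonal groups of even dimension.

The second covers the Weil character of degree $(q^m+1)/2$ for $q\equiv1\bmod4$. It also covers the real-valued Weil character of degree $(q^k+1)/(q+1)$ for $k$ and $q$ odd.

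The third applies to the Weil character of ${\rm PSp}(2m,q)$ of degree $(q^m+(-1)^m)/2$ for $q\equiv3\bmod4$. It also applies to the Weil character of ${\rm PSU}(k,q)$ of degree $(q^k-q)/(q+1)$ for $k$ odd.

Finally, ${\rm Sp}(2m,q)$ with $q$ even and ${\rm SO}(2m+1,q)$ with $q$ odd have irreducible characters of degree $u$. All their representations are realizable over $\mathbb R$, by [V] and [Go] respectively. ∎

**3.2 Proposition** *For the following simple groups, $\ell\le\mu(G)\le\rho(G)\le u$.*

| $G$ | $\ell$ | $u$ |
|---|---|---|
| $G_2(q)$, $p\ne3$ | $(q-1)q^2$ | $q^3\pm1$ |
| ${}^3D_4(q)$ | $(q-1)q^4$ | $q(q^4-q^2+1)$ |
| $F_4(q)$, $p\ne2$ | $(q-1)q^7$ | $q^8+q^4+1$ |
| $E_6(q)$, ${}^2E_6(q)$ | $(q-1)q^{10}$ | $q(q^4+1)(q^6\pm q^3+1)$ |
| $E_7(q)$ | $(q-1)q^{16}$ | $q^{17}+q^{13}+q^{11}+q^9+q^7+q^5+q$ |
| $E_8(q)$ | $(q-1)q^{28}$ | $q^{29}+q^{23}+q^{19}+q^{17}+q^{13}+q^{11}+q^7+q$ |
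| $F_4(q)$, $p=2$ | $\frac12(q-1)q^7(q^3-1)$ | $\frac12q(q^4+1)(q^6+1)$ |
| ${\rm Sz}(q)$ | $(q-1)\sqrt{2q}$ | $\ell$ |
| ${}^2G_2(q)$ | $q(q-1)$ | $\ell+1$ |
| ${}^2F_4(q)$, $q\ge8$ | $(q-1)q^4\sqrt{2q}$ | $(q^2-1)(q^3+1)\sqrt{2q}$ |
| $G_2(q)$, $p=3$, $q\ge9$ | $q(q-1)(q^2-1)$ | $q^4+q^2+1$ |

*Proof. Lower bounds.* For the structure of the parabolic subgroups we refer to [CKS], [LS] and [W, chapter 4].

In the first six lines let $A$ be a long root subgroup, and let $P$ be the unipotent radical of its normalizer. Then $|P|=q^{1+2t}$, with $t=2,4,7,10,16,28$ respectively, and the commutator form on $P/A$ is nondegenerate. The normalizer is transitive on the nontrivial characters of $A$. Lemmas 2.3 and 2.4a give the bound $(q-1)q^t$.

For $F_4(q)$ with $q$ even, let $Z$ be a long root subgroup and $P$ the unipotent radical of its normalizer. Now $A=Z(P)$ has order $q^7$. The Levi factor ${\rm Sp}(6,q)$ acts on $A$ as on an orthogonal 7-space with radical $Z$, and the commutator form on $P/A\cong\mathbb F_q^8$, with values in $Z$, is nondegenerate. A character of $A$ which is nontrivial on $Z$ has an orbit of size at least $(q-1)q^3(q^3-1)/2$ under the Levi subgroup, and we can take $e=q^4$.

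For ${\rm Sz}(q)$ let $P$ be a Sylow 2-subgroup and $A=Z(P)$. The normalizer is transitive on the nontrivial characters of $A$, and Lemma 2.4c applies.

For ${}^2G_2(q)$ let $U$ be a Sylow 3-subgroup and $A=U'$, an elementary abelian group of order $q^2$. The $q(q-1)$ characters of $A$ which are nontrivial on $Z(U)$ form a single orbit under $N_G(U)$.

For ${}^2F_4(q)$ consider the parabolic subgroup $R:(L\times\mathbb Z_{q-1})$ with $L={\rm Sz}(q)$ and $|R|=q^{10}$. It has the following properties.

- The centre $Z$ of $R$ has order $q$, and $\mathbb Z_{q-1}$ is transitive on its involutions.
- The group $A=R'$ is elementary abelian of order $q^5$, with $[R,A]=Z$, and $A/Z$ is the natural irreducible $L$-module.
- The group $R$ contains a Sylow 2-subgroup $S$ of a second copy of ${\rm Sz}(q)$ commuting with $L$, and $Z(S)=Z$.

Let $\lambda$ occur and be nontrivial on $Z$. The characters $a\mapsto\lambda([r,a])$, for $r\in R$, form a nonzero $L$-submodule of the dual of $A/Z$, hence the whole dual. So the orbit of $\lambda$ has size $(q-1)q^4$.

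Since $S$ commutes with $L$ and ${\rm Hom}_L(A/Z,Z)=0$, the group $S$ centralizes $A$. Lemma 2.4c, with $P=AS$, gives $e=\sqrt{2q}$.

Finally let $G=G_2(q)$ with $q=3^f\ge9$. Denote the simple roots by $\alpha$ (short) and $\beta$ (long), the root subgroups by $X_\gamma=\{x_\gamma(t)\}$, and the Sylow 3-subgroup by $U$. Put
$$Z=X_{3\alpha+2\beta},\qquad B=X_{\alpha+\beta}X_{2\alpha+\beta},\qquad A=B\times Z,\qquad P=AX_\beta X_{3\alpha+\beta}.$$
In characteristic three, $A$ is the centre of $P$, and $[X_\beta,X_{3\alpha+\beta}]=Z$. The Levi subgroup ${\rm GL}(2,q)$ acts naturally on $B$, and by the determinant on $Z$.

Suppose that some occurring character of $A$ is nontrivial on both $B$ and $Z$. Its orbit has size $(q-1)(q^2-1)$, and we can take $e=q$. This gives the required bound. We may therefore assume that there is no such character, either for the given action or for its composition with the exceptional graph automorphism of $G$. We derive a contradiction.

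Let $V$ be the representation of $U$ given by [DH]. Let $V_l$ and $V_s$ be the invariant complements of the fixed spaces of the central subgroups $Z$ and $X_{2\alpha+\beta}$. Their dimensions $c_l,c_s>0$ are the codimensions of the fixed point sets of all long, respectively all short, root subgroups. By assumption $B$ acts trivially on $V_l$, so $V_l\cap V_s=0$.

We estimate the fixed spaces of $X_\alpha$ in $V_s$ and $V_l$. The group $X_\alpha B$ is a Heisenberg group with centre $X_{2\alpha+\beta}$. Hence $X_\alpha$ acts on $V_s$ by a multiple of the regular representation, and its fixed space there has dimension $c_s/q$.

Modulo $B$, the conjugate of $x_\alpha(t)$ by $x_\beta(v)$ is
$$x_\alpha(t)\,x_{3\alpha+\beta}(\pm t^3v)\,x_{3\alpha+2\beta}(\pm t^3v^2).$$
Thus, modulo $B$, these $q$ conjugates of $X_\alpha$ lie in the abelian group $X_\alpha X_{3\alpha+\beta}Z$. Consider a character of this group which is nontrivial on $Z$. It is trivial on the conjugate with parameter $v$ only if $v$ is a root of a certain quadratic polynomial, and so for at most two values of $v$.

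All the conjugates have fixed spaces of the same dimension in $V_l$, so this dimension is at most $2c_l/q$. Since $X_\alpha$ is a short root subgroup, we obtain
$$c_s\ge(1-1/q)c_s+(1-2/q)c_l,\qquad\text{that is,}\qquad c_s\ge(q-2)c_l.$$
The graph automorphism interchanges long and short root subgroups, so also $c_l\ge(q-2)c_s$. This is the desired contradiction.

*Upper bounds.* The degrees are in [Lü] and [Ca, 13.9].

For ${}^3D_4(q)$, $E_6(q)$, ${}^2E_6(q)$, $E_7(q)$, $E_8(q)$ and $F_4(2^f)$, the number $u$ is the degree of a constituent of the permutation character on the cosets of a Borel subgroup.

For ${\rm Sz}(q)$ and ${}^2F_4(q)$ there is a complex representation of dimension $u/2$.

In the remaining cases $G$ has a unique irreducible character of degree $u$, which is therefore real-valued. Its degree is odd except for $G_2(q)$ with $p\ge5$, and there its Schur index is one by [Ba]. ∎

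*Proof of Theorem 1.1.* Any finite number of groups, in particular the sporadic groups, can be absorbed into the constant $C$.

Let $G=\mathbb A_m$. Write $m$ as a sum of distinct powers $2^{a_i}$, and discard those with $a_i\le2$. Then $G$ contains the product of the affine groups $\mathbb F_2^{a_i}:{\rm GL}(a_i,2)$. Let $A$ be the product of the translation subgroups.

If a character of $A$ is nontrivial exactly on the factors with $i\in I$, its orbit has size
$$\prod_{i\in I}(2^{a_i}-1)\ \ge\ \sum_{i\in I}(2^{a_i}-1).$$
Each factor is detected by an occurring character. Adding the contributions of the different orbits in Lemma 2.3, we get
$$\mu(G)\ge\sum_i(2^{a_i}-1)\ge m-7-\log_2m.$$
On the other hand $\rho(G)\le m-1$.

For ${\rm PSL}(2,q)$, the bounds of Proposition 2.1 are attained by real representations. For $q\equiv1\bmod4$ and for $q$ even, use a real-valued character of odd degree $(q+1)/2$, respectively $q-1$. For $q\equiv3\bmod4$, use a complex representation of dimension $(q-1)/2$.

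In Proposition 3.1 one has $u-\ell=O(\ell^{2/3})$, with an absolute implied constant. In Proposition 3.2 one has $u-\ell=O(\ell/q)$ and $\ell\le q^{29}$, hence $u-\ell=O(\ell^{28/29})$.

By the classification of the finite simple groups, it follows that
$$\rho(G)\le\mu(G)+O\bigl(\mu(G)^{28/29}\bigr)$$
for all simple groups $G$. The lower bounds also show that $\mu(G)\to\infty$ as $|G|\to\infty$. ∎

*Proof of Theorem 1.2.* Part a) was obtained in the preceding proof. Parts b) and c) are read off from the tables in Propositions 3.2 and 3.1. ∎

## 4. Proof of Theorem 1.3

Every group in the table acts orthogonally in the stated dimension (see [A]). We first treat three small groups for which Lemma 2.3 alone is not sharp enough.

**4.1 Lemma** *a) $\mu({\rm PSU}(3,3))\ge7$.*

*b) $\mu(\mathbb A_{10})\ge9$.*

*c) $\mu({\rm PSL}(3,3))\ge10$.*

*Proof.* a) A Sylow 3-subgroup is extraspecial of order 27. If $Z$ is its centre, Lemmas 2.3 and 2.4a give $d(1)-d(Z)\ge6$. So in dimension five $Z$ acts freely, and $\Pi=\lambda^3$. Some element of the group inverts $Z$. By Lemma 2.2 this element reverses the orientation, which is impossible.

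b) Let $A$ be generated by two disjoint 5-cycles, with dual basis $\lambda_1,\lambda_2$. Its normalizer has two orbits on the nontrivial characters, of sizes 8 and 16. Hence $n+1\ge8$.

If equality holds, then $M^A$ is empty and $\Pi=\lambda_1^2\lambda_2^2$. The normalizer contains an even permutation with $\lambda_1\mapsto\lambda_2$ and $\lambda_2\mapsto2\lambda_1$. It multiplies $\Pi$ by $4=-1$, and so reverses the orientation. This is again impossible.

c) Suppose that $d(1)\le9$. Let $U$ be the group of upper unitriangular matrices and $Z$ its centre. Let $A_1,A_2\le U$ be the two subgroups of order nine consisting of transvections.

The normalizer of $A_i$ is transitive on its four subgroups of order three. By the Borel formula $b=2$ for each of them, and therefore
$$d(1)-d(Z)=6,\qquad d(Z)-d(A_i)=2.$$
So $V^Z$ has dimension at most three, and it has exactly one nontrivial irreducible summand.

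The kernel $K$ of this summand has order nine and differs from $A_1$ and $A_2$. It is the only subgroup of order nine in $U$ with $d(K)=d(Z)$, so it is normalized by the diagonal matrices. But ${\rm diag}(-1,-1,1)$ interchanges the two subgroups of order nine other than $A_1$ and $A_2$. This is a contradiction. ∎

*Proof of Theorem 1.3.* We first show that no group in the table acts in a smaller dimension.

Proposition 2.1 settles the groups ${\rm PSL}(2,q)$, including $\mathbb A_5$ and $\mathbb A_6$. It also settles $\mathbb A_7$, which contains ${\rm PSL}(2,7)$. Lemma 4.1 settles ${\rm PSU}(3,3)$ and $\mathbb A_{10}$. For the other groups we apply Lemma 2.3 to the following subgroups.

- The group ${\rm PSU}(4,2)$ contains an extraspecial group of order 27, so $\mu\ge6$.
- The groups $\mathbb A_8$ and ${\rm PSp}(6,2)$ contain $2^3:7$, so $\mu\ge7$.
- The group $\mathbb A_9$ contains $3^2:{\rm SL}(2,3)$, so $\mu\ge8$.

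Now let $G$ be a simple group with $\mu(G)\le9$. We show that $G$ is in the table. The subgroups quoted below can be found in [A].

By Proposition 2.1, every simple subgroup ${\rm PSL}(2,q)$ of $G$ has
$$q\in\{4,5,7,8,9,13,17\}.$$
This excludes $\mathbb A_m$ for $m\ge11$, since these groups contain ${\rm PSL}(2,11)$. As ${\rm PSp}(2m,q)$ contains ${\rm PSL}(2,q^m)$, the only remaining symplectic groups are ${\rm PSp}(6,2)$ and ${\rm PSp}(4,3)\cong{\rm PSU}(4,2)$.

For ${\rm PSL}(k,q)$ with $k\ge3$, the unipotent radical of a point stabilizer gives $\mu\ge q^{k-1}-1$. By Lemma 4.1c only ${\rm PSL}(3,2)\cong{\rm PSL}(2,7)$ and ${\rm PSL}(4,2)\cong\mathbb A_8$ remain.

For the unitary and orthogonal groups we use a long root subgroup, as in the first six lines of Proposition 3.2. For ${\rm PSU}(k,q)$ this gives $\mu\ge(q-1)q^{k-2}$. There remain ${\rm PSU}(3,3)$, ${\rm PSU}(4,2)$ and ${\rm PSU}(5,2)$, and the last of these contains ${\rm PSL}(2,11)$. For an orthogonal group in dimension $k\ge7$ it gives $\mu\ge(q-1)q^{k-4}\ge16$.

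All groups in Proposition 3.2 have $\ell\ge16$. The groups $G_2(3)$ and ${}^2F_4(2)'$ contain ${\rm PSL}(3,3)$, and are excluded by Lemma 4.1c.

The 21 sporadic groups of order divisible by 11 contain ${\rm PSL}(2,11)$. The groups $J_3$ and $Th$ contain ${\rm PSL}(2,19)$, the group $He$ contains ${\rm PSL}(2,16)$, and $Ru$ contains ${\rm PSL}(2,29)$.

Finally, $J_2$ has a subgroup $2^{2+4}:(3\times\mathbb S_3)$. Its normal subgroup of order 64 is isomorphic to a Sylow 2-subgroup of ${\rm PSL}(3,4)$, and the three central involutions of this normal subgroup are conjugate in the extension. Lemmas 2.3 and 2.4a give $\mu(J_2)\ge3\cdot4=12$.

This exhausts the finite simple groups. ∎
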